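# A hysteretic two-phase Stefan problem as the limit of viscous and lattice forward-backward diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous regularization and the lattice discretization of the forward-backward equation $\partial_t u=\partial_{xx}\phi(u)$ on the line, for a smooth cubic-like $\phi$. Both are expected to converge to a Stefan problem with hysteresis, but the general compactness theory gives only measure-valued limits. For initial data with one interface, we prove that the phases do not mix and that the unstable phase does not appear. When $\phi(u_0)$ is Lipschitz, both approximations converge for all times to the unique solution of the hysteretic Stefan problem. The interface may advance, stop and retreat. We handle this lack of monotonicity as follows: each phase is compared with a one-phase problem, and neither phase can quickly cross a region occupied by the other.

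## 1. Introduction

Let $\phi:\mathbb R\to\mathbb R$ be smooth, with $\phi(\pm\infty)=\pm\infty$ and exactly two critical points $a<b$, both nondegenerate. The model case is $\phi(u)=u^3-u$. Put $p^*=\phi(a)$ and $p_*=\phi(b)$, so that $p_*<p^*$. The equation

$$\partial_t u=\partial_{xx}\phi(u),\qquad t>0,\ x\in\mathbb R, \tag{1.1}$$

is forward parabolic in the stable phases $\{u<a\}$ and $\{u>b\}$, and backward parabolic in the unstable phase $\{a<u<b\}$. We ask what happens as $\varepsilon\downarrow0$ to its two standard regularizations,

$$\partial_t u^\varepsilon=\partial_{xx}\big(\phi(u^\varepsilon)+\varepsilon^2\partial_t u^\varepsilon\big), \tag{V}$$

$$\dot u^\varepsilon_j=\varepsilon^{-2}\big(\phi(u^\varepsilon_{j+1})-2\phi(u^\varepsilon_j)+\phi(u^\varepsilon_{j-1})\big),\qquad j\in\mathbb Z. \tag{L}$$

We identify a solution of (L) with the step function equal to $u_j^\varepsilon$ on $[j\varepsilon,(j+1)\varepsilon)$.

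Novick-Cohen and Pego [NP91] studied (V) as a model of phase separation. Under a nondegeneracy condition on the branches of $\phi$, Plotnikov [Pl94] showed that subsequences converge to Young measures carried by the three branches, and that the limits satisfy entropy inequalities. This does not decide whether the phases mix, whether the unstable phase is created, or whether the limit is unique. Evans and Portilheiro [EP04] *assumed* that the limit consists of two stable phases separated by a smooth interface, and deduced that the interface moves with hysteresis. If $u>b$ to the left of the interface $\Lambda_t$ and $u<a$ to its right, their problem is

$$\begin{aligned}
&\partial_t u=\partial_{xx}v,\quad v=\phi(u), &&x\ne\Lambda_t,\\
&[v]=0,\qquad \Lambda_t'\,[u]+[\partial_xv]=0, &&x=\Lambda_t,\\
&\Lambda'_t>0\ \Rightarrow\ v(t,\Lambda_t)=p^*,\qquad \Lambda'_t<0\ \Rightarrow\ v(t,\Lambda_t)=p_*,
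\end{aligned} \tag{1.2}$$

where brackets denote jumps across the interface. In particular, the interface is pinned while $p_*<v(t,\Lambda_t)<p^*$.

Mascia, Terracina and Tesei [MTT09] proved local existence and uniqueness of regular solutions of (1.2) for piecewise linear $\phi$. Smarrazzo and Terracina [ST13] extended the uniqueness of regular solutions to nonlinear $\phi$, and treated the limit of (V) for special classes of data. Gilding and Tesei [GT10] analyzed the Riemann problem. On the lattice, standing interfaces are treated in [BGN13]. Helmers and Herrmann [HH13], [HH18] derived (1.2) from (L) for bilinear and trilinear $\phi$, with an interface that moves in one direction. The bilinear version of (V) is studied in [HJ24]. These results on moving interfaces rely on the linearity of the branches. To our knowledge, the derivation of (1.2) with a moving interface has remained open for smooth $\phi$, both from (V) and from (L).

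We use the following notion of solution. The Stefan condition in (1.2) is contained in part (b).

**Definition 1.1.** A *two-phase solution* with initial value $u_0$ consists of a bounded function $u$ and a Lipschitz function $\Lambda:[0,\infty)\to\mathbb R$ with $\Lambda_0=0$, such that:

- (a) $u(t,x)>b$ for $x<\Lambda_t$, $u(t,x)<a$ for $x>\Lambda_t$, and $u(0,\cdot)=u_0$.
- (b) $v=\phi(u)$ extends continuously to $[0,\infty)\times\mathbb R$, is Lipschitz in $x$ uniformly in $t$, and satisfies $\partial_tu=\partial_{xx}v$ in distributions on $(0,\infty)\times\mathbb R$.
- (c) The last line of (1.2) holds for almost every $t$.

The initial value will have one interface, and may approach the turning points only at that interface, at a linear rate in $\phi(u_0)$.

**Assumption 1.2.** The function $u_0$ is bounded and, for some $\delta_0>0$,

$$\begin{aligned}
u_0(x)>b\quad&\text{and}\quad \phi(u_0(x))\ge p_*+\delta_0(|x|\wedge1) &&\text{for }x<0,\\
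u_0(x)<a\quad&\text{and}\quad \phi(u_0(x))\le p^*-\delta_0(|x|\wedge1) &&\text{for }x>0.
\end{aligned}$$

The initial values $u_0^\varepsilon$ are uniformly bounded and converge to $u_0$ in $L^1_{\rm loc}(\mathbb R)$.

Our main result is the following.

**Theorem.** *Let Assumption 1.2 hold, and let $u^\varepsilon$ be the bounded solution of (V) or of (L) starting from $u_0^\varepsilon$.*

1. *Every sequence $\varepsilon\downarrow0$ has a subsequence along which $u^\varepsilon$ converges in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$. Each limit $u$ is a weak solution of (1.1) starting from $u_0$. There is a continuous curve $\Lambda$ with $u\ge b$ on $\{x<\Lambda_t\}$ and $u\le a$ on $\{x>\Lambda_t\}$.*
2. *If $\phi(u_0)$ is $L$-Lipschitz on $\mathbb R$, there is exactly one two-phase solution $(u,\Lambda)$, and the whole family $u^\varepsilon$ converges to $u$. Moreover, $|\partial_xv|\le L$ and $|\Lambda'|\le 2L/(b-a)$, and $\Lambda$ changes direction only finitely often on bounded time intervals.*

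**Remark 1.3.** The approximating data need no preparation. For example, in (V) they may be smooth and pass through the unstable phase. Part 1 includes Riemann data in the two stable phases. Part 2 includes global existence for (1.2).

The proof has parallels with the work of Baker and Shkolnikov [BS22] on a different non-monotone free boundary, the one between a supercooled liquid and a superheated solid. They bound each direction of motion by a one-phase particle system. They then observe that a move of the boundary opens a gap which the opposite phase needs time to cross. This excludes quick reversals and takes the place of monotonicity; see [BS22, Lemma 3.2 and the proof of Theorem 4.1(iv)].

Their estimates concern Brownian particles and do not apply here, but two of our steps resemble theirs. First, we attach to each phase a quantity obeying a one-phase diffusion inequality. Near a smooth turning point, the diffusivity of this quantity inside the opposite phase can be made arbitrarily small, so the phases cannot pass through each other. Second, following their idea, we exclude quick reversals of the limiting interface, so that locally only one direction of motion has to be considered.

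Several tools come from elsewhere. The one-phase quantities are the entropies of [NP91] and [Pl94], and Plotnikov already used levels near $p_*$ and $p^*$ to study phase fractions. Our measure of the overlap of the phases is modeled on Glimm's interaction functional [Gl65], and we use it as a weak form of Sturm's zero-number principle. Uniqueness is an $L^1$ estimate of Kato–Kruzhkov type in the frames of the two interfaces.

Section 2 contains the estimates on the approximations. Section 3 shows that they have a sharp interface and that these interfaces are precompact. Section 4 identifies the limit and proves uniqueness. Section 5 discusses the scope of the result.

We write

$$\beta_-:(-\infty,p^*]\to(-\infty,a],\qquad \beta_0:[p_*,p^*]\to[a,b],\qquad \beta_+:[p_*,\infty)\to[b,\infty)$$

for the inverse branches of $\phi$. The weight $\omega(x)=1/\cosh x$ satisfies $|\omega'|\le\omega$ and $\omega''\le\omega$. Constants $c,C>0$ may depend on $\phi$, the data and a time horizon $T$, but not on $\varepsilon$. "By symmetry" refers to the substitution $(x,u,\phi)\mapsto(-x,-u,-\phi(-\,\cdot))$, which exchanges the two phases.

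## 2. Viscous and Lattice Approximations

Both approximations have the form

$$\partial_tu^\varepsilon=\mathcal A_\varepsilon\phi(u^\varepsilon),\qquad
\mathcal A_\varepsilon f(x):=\int\big(f(x+z)-f(x)\big)J_\varepsilon(dz)=\partial_{xx}(\rho_\varepsilon*f)(x). \tag{2.1}$$

For (V), take $\rho_\varepsilon(z)=(2\varepsilon)^{-1}e^{-|z|/\varepsilon}$, the Green function of $1-\varepsilon^2\partial_{xx}$, and $J_\varepsilon(dz)=\varepsilon^{-2}\rho_\varepsilon(z)\,dz$. For (L), take $\rho_\varepsilon(z)=\varepsilon^{-1}(1-|z|/\varepsilon)^+$, and let $J_\varepsilon$ put mass $\varepsilon^{-2}$ at each of $\pm\varepsilon$. We set $p^\varepsilon=\phi(u^\varepsilon)$ and $v^\varepsilon=\rho_\varepsilon*p^\varepsilon$.

Fix $M>|a|\vee|b|$ with $|u_0^\varepsilon|\le M$, $\phi(M)>p^*$ and $\phi(-M)<p_*$. We will see that $|u^\varepsilon|\le M$. We may therefore modify $\phi$ outside $[-M,M]$, without adding critical points, so that it is affine near $\pm\infty$. Let $K=\sup|\phi'|$. Then (2.1) is a globally Lipschitz ordinary differential equation in $L^\infty(\mathbb R)$.

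For $k\in\mathbb R$, define

$$G_k^+(u)=\int_{-\infty}^u\mathbf 1_{\{\phi(s)>k\}}\,ds,\qquad G_k^-(u)=\int_u^\infty\mathbf 1_{\{\phi(s)<k\}}\,ds,$$

$$q_k^+(u)=(\phi(u)-k)^+,\qquad q_k^-(u)=(k-\phi(u))^+.$$

We need three elementary facts. First,

$$q_k^\pm\le KG_k^\pm. \tag{2.2}$$

For the plus sign, this follows by considering the last point before $u$ at which $\phi=k$. If $k\ge p^*$, then $G_k^+(u)>0$ exactly when $\phi(u)>k$. If $k\le p_*$, then $G_k^-(u)>0$ exactly when $\phi(u)<k$.

Second,

$$G_k^+G_l^-\equiv0\qquad\text{if }l\le k\text{ and either }k\ge p^*\text{ or }l\le p_*. \tag{2.3}$$

Indeed, if both factors are positive at $u$, there are $s<u<s'$ with $\phi(s)>k\ge l>\phi(s')$. Such a drop of $\phi$ requires $p_*\le\phi(s')<\phi(s)\le p^*$.

Third, the critical points are nondegenerate. Hence, for $0<\delta\le(p^*-p_*)/2$,

$$\begin{gathered}
a-\beta_-(p^*-\delta),\quad \beta_0(p^*-\delta)-a,\quad b-\beta_0(p_*+\delta),\quad \beta_+(p_*+\delta)-b\\
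\text{all lie in }[c\sqrt\delta,\,C\sqrt\delta].
\end{gathered} \tag{2.4}$$

We call $(G,q)$ a *subsolution pair* on $[0,T]$ if $G$, $q$ and the initial value $G(0,\cdot)$ are nonnegative, are bounded by $C(1+|x|)$, and satisfy

$$\iint(G\,\partial_t\psi+q\,\partial_{xx}\psi)\,dx\,dt+\int G(0,x)\psi(0,x)\,dx\ge0$$

for all nonnegative $\psi\in C_c^\infty([0,T)\times\mathbb R)$. This is the inequality $\partial_tG\le\partial_{xx}q$, with the initial value included.

**Lemma 2.1 (One-phase comparisons).** *We have $|u^\varepsilon|\le M$. For every affine function $k=k(x)$ and either sign, $\big(G_k^\pm(u^\varepsilon),\,\rho_\varepsilon*q_k^\pm(u^\varepsilon)\big)$ is a subsolution pair.*

**Proof.** Since $J_\varepsilon$ is nonnegative, $\mathbf 1_{\{f>0\}}\mathcal A_\varepsilon f\le\mathcal A_\varepsilon f^+$. Since it is symmetric, $\mathcal A_\varepsilon k=0$. Thus, almost everywhere,

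$$\partial_tG_k^+(u^\varepsilon)=\mathbf 1_{\{p^\varepsilon>k\}}\mathcal A_\varepsilon(p^\varepsilon-k)\le\mathcal A_\varepsilon q_k^+(u^\varepsilon).$$

For $k=\phi(M)$, this gives $\partial_t(u^\varepsilon-M)^+\le2K\varepsilon^{-2}\|(u^\varepsilon-M)^+\|_\infty$. Gronwall's lemma yields $u^\varepsilon\le M$. The remaining claims follow by symmetry. ∎

Next, let $\Gamma^\varepsilon(t,x)=\frac12\int\big(p^\varepsilon(t,x+z)-p^\varepsilon(t,x)\big)^2J_\varepsilon(dz)$.

**Lemma 2.2.** *For $s\ge0$, $z\in\mathbb R$ and $r>0$,*

$$\int_s^{s+r^2}\!\!\int_{z-r}^{z+r}\Gamma^\varepsilon\,dx\,dt\le Cr. \tag{2.5}$$

*Moreover,*

$$|\partial_xv^\varepsilon|^2+\varepsilon^{-2}\int\rho_\varepsilon(y)\,|p^\varepsilon(t,x+y)-p^\varepsilon(t,x)|^2\,dy\le C\,\Gamma^\varepsilon. \tag{2.6}$$

**Proof.** If $F'=\phi$, then

$$\partial_tF(u^\varepsilon)+\Gamma^\varepsilon=\tfrac12\partial_{xx}\big(\rho_\varepsilon*(p^\varepsilon)^2\big).$$

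Testing with a spatial cutoff at scale $r$ and using $|u^\varepsilon|\le M$ gives (2.5).

For (2.6), write $\partial_xv^\varepsilon(x)=\int\rho_\varepsilon'(y)\big(p^\varepsilon(x-y)-p^\varepsilon(x)\big)dy$. In case (V), use $|\rho_\varepsilon'|=\rho_\varepsilon/\varepsilon$ and Jensen's inequality. In case (L), for $|y|\le\varepsilon$ the value $p^\varepsilon(x+y)$ is one of $p^\varepsilon(x)$ and $p^\varepsilon(x\pm\varepsilon)$. Hence $|p^\varepsilon(x+y)-p^\varepsilon(x)|^2\le2\varepsilon^2\Gamma^\varepsilon(x)$. ∎

### 2.1. Application: An Aggregating Population

Suppose that $a>0$, $\phi(0)=0$ and $p_*>0$. Then (2.1) describes a population of density $u^\varepsilon$ whose members jump according to $J_\varepsilon$, at a per capita rate proportional to $\phi(u^\varepsilon)/u^\varepsilon$. The decreasing part of $\phi$ expresses a preference for staying in groups; see [LP99], [Pa04]. The phase $\{u>b\}$ is a dense colony, and $\Lambda$ is its edge. Section 5 interprets the theorem in this setting.

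## 3. Tightness of the Interfaces

For fixed $\varepsilon$, the set where $u^\varepsilon\in[a,b]$ need not be an interval, so we must first show that there is an interface at all. We do this by measuring how much of the two phases lies in the wrong order.

### 3.1. An Ordering Functional

Let

$$\Theta(x,y)=\big(1-e^{-2(y-x)}\big)^+\,\omega(x)\,\omega(y).$$

This function is positive exactly when $x<y$.

**Lemma 3.1.** *Let $(G_1,q_1)$ and $(G_2,q_2)$ be subsolution pairs. Put*

$$Q(t)=\iint\Theta(x,y)\,G_1(t,x)G_2(t,y)\,dx\,dy,$$

$$S_t(x,y)=q_1(t,x)G_2(t,y)+G_1(t,x)q_2(t,y).$$

*Then, for almost every $t$,*

$$Q(t)\le Q(0)+\int_0^t\Big(\iint\Theta\,S_s\,dx\,dy+2\int\omega(x)^2S_s(x,x)\,dx\Big)ds. \tag{3.1}$$

*In particular, suppose that $q_i\le KG_i$, that $G_1G_2=0$ almost everywhere, and that $Q(0)=0$. Then $G_1(t,x)G_2(t,y)=0$ for almost every $t$ and almost every $x<y$.*

**Proof.** For $\theta(s)=1-e^{-2s}$ we have $\theta''+2\theta'=0$ and $\theta'(0)=2$. The bounds on $\omega'$ and $\omega''$ therefore show that the distributions $\partial_{xx}\Theta$ and $\partial_{yy}\Theta$ are both at most

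$$\Theta+2\omega(x)^2\,\delta_{\{x=y\}}. \tag{3.2}$$

Mollify the pairs in space. The mollified $G_i$ have bounded variation in time and satisfy $dG_i\le\partial_{xx}q_i\,dt$. They are nonnegative and can only jump downward, so

$$d\big(G_1(t,x)G_2(t,y)\big)\le\big(\partial_{xx}q_1(t,x)\,G_2(t,y)+G_1(t,x)\,\partial_{yy}q_2(t,y)\big)dt.$$

Integrate against $\Theta$, integrate by parts, and use (3.2). Removing the mollification by dominated convergence gives (3.1).

Under the additional hypotheses, the diagonal term vanishes and $\iint\Theta S_s\le2KQ(s)$. Gronwall's lemma gives $Q=0$. ∎

### 3.2. Tightness

Define $\Lambda_t^\varepsilon\in[-\infty,\infty]$ and $e_t^\varepsilon\ge0$ by

$$e_t^\varepsilon=\int_{-\infty}^{\Lambda_t^\varepsilon}\mathbf 1_{\{u^\varepsilon(t,x)\le b\}}\,\omega\,dx=\int_{\Lambda_t^\varepsilon}^\infty\mathbf 1_{\{u^\varepsilon(t,x)\ge a\}}\,\omega\,dx.$$

The difference of the two integrals is continuous and strictly increasing in the dividing point, so $\Lambda_t^\varepsilon$ is well defined. The number $2e_t^\varepsilon$ is the weighted measure of all points that are not in the expected stable phase. Set

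$$\kappa_\varepsilon=\varepsilon+\int|u_0^\varepsilon-u_0|\,\omega\,dx.$$

**Theorem 3.2.** *Under Assumption 1.2, for each $T$ and all small $\varepsilon$,*

$$\sup_{t\le T}e_t^\varepsilon\le C\kappa_\varepsilon^{1/9}. \tag{3.3}$$

*Every sequence $\varepsilon\downarrow0$ has a subsequence along which $\Lambda^\varepsilon$ converges locally uniformly. The limit $\Lambda$ is locally $1/2$-Hölder, and $\Lambda_0=0$.*

**Proof.** Take $0<\delta<\delta_0\wedge\frac12(p^*-p_*)$. We apply (3.1) to the pairs of Lemma 2.1 with

$$G_1=G^-_{p_*+\delta}(u^\varepsilon),\qquad G_2=G^+_{p^*-\delta}(u^\varepsilon).$$

Here $Q$ is continuous, so (3.1) holds for every $t$. By (2.5) and (2.6), dropping the convolutions with $\rho_\varepsilon$ from $q_1$ and $q_2$ changes its right-hand side by at most $C\varepsilon$.

The main point is the bound on the diagonal term. Suppose that $q^+_{p^*-\delta}(u)$ and $G^-_{p_*+\delta}(u)$ are both positive. Then $\phi(u)>p^*-\delta$ and $u<\beta_+(p_*+\delta)$, so

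$$\beta_-(p^*-\delta)<u<\beta_0(p^*-\delta).$$

On this interval, the first factor is at most $\delta$. The second equals $\beta_+(p_*+\delta)-\beta_0(p_*+\delta)\le C\sqrt\delta$. Together with the symmetric estimate, this gives

$$q^+_{p^*-\delta}\,G^-_{p_*+\delta}+q^-_{p_*+\delta}\,G^+_{p^*-\delta}\le C\delta^{3/2}. \tag{3.4}$$

We turn to $Q(0)$. On $(-\infty,0)$, the function $G^-_{p_*+\delta}(u_0)$ is at most $C\sqrt\delta$ and vanishes outside $[-\delta/\delta_0,0)$. The analogous statement holds for $G^+_{p^*-\delta}(u_0)$ on $(0,\infty)$. Every pair $x<y$ has $x<0$ or $y>0$, and the functions $G_k^\pm$ are $1$-Lipschitz. Hence $Q(0)\le C(\delta^{3/2}+\kappa_\varepsilon)$. By (2.2), (3.4) and Gronwall's lemma,

$$Q(t)\le C(\delta^{3/2}+\kappa_\varepsilon),\qquad t\le T.$$

On the other hand, (2.4) gives $G_1\ge c\sqrt\delta$ where $u^\varepsilon\le b$, and $G_2\ge c\sqrt\delta$ where $u^\varepsilon\ge a$. Restrict the integral defining $Q(t)$ to $x<\Lambda_t^\varepsilon-e_t^\varepsilon/2$ and $y>\Lambda_t^\varepsilon$. Since $\omega\le1$, we obtain $Q(t)\ge c\,\delta\,(e_t^\varepsilon)^3$. The choice $\delta=\kappa_\varepsilon^{2/3}$ proves (3.3).

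The convergence of the initial values and (3.3) imply $\Lambda_0^\varepsilon\to0$. Now let $I$ be an interval of length $r\le1$ lying between $\Lambda_s^\varepsilon$ and $\Lambda_t^\varepsilon$. Choose

$$\psi\in C_c^\infty(I),\qquad0\le\psi\le1,\qquad\int\psi\ge r/2,\qquad|\psi''|\le Cr^{-2}. \tag{3.5}$$

Outside a subset of $I$ of measure at most $(e_s^\varepsilon+e_t^\varepsilon)/\inf_I\omega$, the function $u^\varepsilon$ exceeds $b$ at one of the two times and is below $a$ at the other. Testing (2.1) with $\psi$ gives

$$\frac{(b-a)r}{2}-C\,\frac{e_s^\varepsilon+e_t^\varepsilon}{\inf_I\omega}\le\frac{C|t-s|}{r}. \tag{3.6}$$

Use (3.6) first with $r=1$, on finitely many successive short time intervals. This shows that $\Lambda^\varepsilon$ is bounded on $[0,T]$, uniformly for small $\varepsilon$. Then (3.6) gives $|\Lambda_t^\varepsilon-\Lambda_s^\varepsilon|\le C|t-s|^{1/2}+o(1)$, uniformly on $[0,T]$. The Arzelà–Ascoli argument completes the proof. ∎

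## 4. Sharp Interface Limit

Fix a subsequence along which $\Lambda^\varepsilon\to\Lambda$, and put $\chi(t,x)=\mathbf 1_{\{x<\Lambda_t\}}$ and $p_0=\phi(u_0)$.

**Theorem 4.1.** *Under Assumption 1.2:*

**(i)** *Along a further subsequence, $u^\varepsilon\to u$ in $L^1_{\rm loc}$. The limit is a weak solution of (1.1) starting from $u_0$, with $u\ge b$ to the left of $\Lambda$ and $u\le a$ to its right. For every affine $k$, $(G_k^\pm(u),q_k^\pm(u))$ is a subsolution pair.*

*If $p_0$ is also $L$-Lipschitz, then:*

**(ii)** *$v=\phi(u)$ has a continuous version on $(0,\infty)\times\mathbb R$.*

**(iii)** *$\Lambda$ is nonincreasing near each $t>0$ with $v(t,\Lambda_t)<p^*$, and nondecreasing near each $t>0$ with $v(t,\Lambda_t)>p_*$.*

**(iv)** *$(u,\Lambda)$ is a two-phase solution, with $|\partial_xv|\le L$ and $|\Lambda'|\le2L/(b-a)$. For each $T$ there is $\gamma>0$ such that, for $t\le T$,*

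$$\begin{aligned}
v(t,x)&\le p^*-\gamma\big(|x-\Lambda_t|\wedge1\big)&&\text{for }x>\Lambda_t,\\
v(t,x)&\ge p_*+\gamma\big(|x-\Lambda_t|\wedge1\big)&&\text{for }x<\Lambda_t.
\end{aligned} \tag{4.1}$$

**(v)** *There is no other two-phase solution with initial value $u_0$.*

This implies the main theorem. Uniqueness gives convergence of the whole family. The function $t\mapsto v(t,\Lambda_t)$ is uniformly continuous on $[0,T]$, so it travels between $p_*$ and $p^*$ only finitely often. This bounds the number of changes of direction.

**Proof of (i).** By Lemma 2.2, $v^\varepsilon$ is bounded in $L^2(0,T;H^1_{\rm loc})$, and $v^\varepsilon-\phi(u^\varepsilon)\to0$ in $L^2_{\rm loc}$. Since $\partial_tu^\varepsilon=\partial_{xx}v^\varepsilon$, the Aubin–Lions lemma makes $u^\varepsilon$ precompact in $L^2(0,T;H^{-1}_{\rm loc})$. Along a subsequence, the weak limit of $u^\varepsilon v^\varepsilon$ is therefore the product of the weak limits. For the Young measure $\nu=\nu_{t,x}$ of $u^\varepsilon$, this says that

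$$\iint(s-s')\big(\phi(s)-\phi(s')\big)\,\nu(ds)\,\nu(ds')=0$$

for almost every $(t,x)$.

By Theorem 3.2, $\nu$ is carried by $[b,M]$ when $x<\Lambda_t$, and by $[-M,a]$ when $x>\Lambda_t$. On each of these intervals $\phi$ is strictly increasing. So $\nu$ is a point mass, and the convergence is strong. We can now pass to the limit in (2.1) and Lemma 2.1. By lower semicontinuity, we also have

$$\int_s^{s+r^2}\!\!\int_{z-r}^{z+r}|\partial_xv|^2\,dx\,dt\le Cr. \tag{4.2}$$

**Proof of (ii).** We first bound the overshoot of $v$ near the interface. This shows that the interface moves more slowly than diffusion on small scales, which in turn gives continuity.

*Overshoot.* We claim that, almost everywhere,

$$p_*-L(x-\Lambda_t)^+\le v(t,x)\le p^*+L(\Lambda_t-x)^+. \tag{4.3}$$

Fix $x_0$, and set $k(x)=p^*-L(x-x_0)$ and $l(x)=p_*-L(x-x_0)$. Take $G_1=G_k^+(u)$ and $G_2=G_l^-(u)$. By (2.3), $G_1G_2=0$. Consequently, by (2.2), $G_1>0$ implies $v\ge l$, and $G_2>0$ implies $v\le k$.

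We check that $Q(0)=0$. Suppose that $x<y$ and $G_1(0,x)G_2(0,y)>0$. The functions $p_0-k$ and $p_0-l$ are nondecreasing.

- If $x\le x_0$, then $k(x)\ge p^*$, so $p_0(x)>k(x)$. Hence $p_0(y)>k(y)$, which contradicts $G_2(0,y)>0$.
- If $x>x_0$, then $l(y)<p_*$, so $p_0(y)<l(y)$. Hence $p_0(x)<l(x)$, which contradicts $G_1(0,x)>0$.

Thus Lemma 3.1 applies. If $x_0>\Lambda_t$, then $G_2(t,\cdot)>0$ on $(\Lambda_t,x_0)$, because $u\le a$ and $l>p_*$ there. So $G_1(t,\cdot)=0$ to the left of $\Lambda_t$, and $v\le k$ there. Let $x_0\downarrow\Lambda_t$ through rationals. Since $v\le p^*$ to the right of $\Lambda_t$, this proves the upper bound in (4.3). The lower bound follows by symmetry.

*Speed of the interface.* Suppose that $\Lambda_t-\Lambda_s=r>0$, where $s<t$ and $r$ is small. After shortening $[s,t]$, we may assume that $\Lambda$ stays in the closure of $I=(\Lambda_s,\Lambda_t)$ during this interval.

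Take the constant level $k=p^*-r$. By (4.3), $q_k^+(u)\le(1+L)r$ on $[s,t]\times I$. When $u$ passes from $(-\infty,a]$ to $[b,\infty)$, the value of $G_k^+(u)$ increases by at least $\beta_0(k)-a\ge c\sqrt r$. Test the subsolution inequality with $\psi$ from (3.5), between Lebesgue times tending to $s$ and $t$. We obtain $c\,r^{3/2}\le C(t-s)$. By symmetry,

$$|\Lambda_t-\Lambda_s|\le C|t-s|^{2/3}\qquad\text{for small }|t-s|. \tag{4.4}$$

*Continuity.* For small $h$, let $V=V^h=h^{-1}\int_t^{t+h}v(s,\cdot)\,ds$. Then

$$\partial_tV=\frac{v(t+h)-v(t)}h,\qquad\partial_{xx}V=\frac{u(t+h)-u(t)}h.$$

Both derivatives are bounded, so $V$ is continuous. On each stable branch, $\phi$ is increasing and $K$-Lipschitz. Therefore

$$\partial_tV\,\partial_{xx}V\ge K^{-1}|\partial_tV|^2-Ch^{-2}\mathbf 1_{I_t}, \tag{4.5}$$

where $I_t$ is the interval between $\Lambda_t$ and $\Lambda_{t+h}$. By (4.4), $|I_t|\le Ch^{2/3}$.

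Put $r=h^{4/9}$, so that $h\le r^2$. Fix $t_0\ge r^2$ and $z\in\mathbb R$, and let $B=[z-r,z+r]$. Choose a cutoff $\zeta$ equal to $1$ on $[t_0,t_0+h]\times B$, vanishing for $t\le t_0-r^2$ and for $|x-z|\ge2r$, with $|\partial_t\zeta|+|\partial_x\zeta|^2\le Cr^{-2}$. We have

$$\frac12\frac d{dt}\int\zeta^2|\partial_xV|^2=-\int\zeta^2\,\partial_tV\,\partial_{xx}V-2\int\zeta\,\partial_x\zeta\,\partial_tV\,\partial_xV+\int\zeta\,\partial_t\zeta\,|\partial_xV|^2.$$

By (4.5), Young's inequality and (4.2),

$$\sup_{t_0\le t\le t_0+h}\int_B|\partial_xV|^2+\int_{t_0}^{t_0+h}\!\!\int_B|\partial_tV|^2\le C\big(r^{-1}+r^2h^{-4/3}\big)\le Ch^{-4/9}.$$

Let $f=V^h(t_0+h)-V^h(t_0)=2\big(V^{2h}(t_0)-V^h(t_0)\big)$. In $L^2(B)$, we have $\|f\|^2\le Ch^{5/9}$ and $\|f'\|^2\le Ch^{-4/9}$. Hence

$$\sup_Bf^2\le r^{-1}\|f\|^2+2\|f\|\,\|f'\|\le Ch^{1/18}.$$

So $V^{2^{-n}}$ converges uniformly on $[\tau,T]\times\mathbb R$ for every $\tau>0$. Its limit is a continuous version of $v$.

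From now on, we use the version of $u$ equal to $\beta_+(v)$ on the left of the interface and $\beta_-(v)$ on the right. Continuity implies $v(t,\Lambda_t)\in[p_*,p^*]$.

**Proof of (iii).** Suppose that $v(t,\Lambda_t)<p^*$. Choose a constant $k\in(p_*,p^*)$ such that $v<k$ near $(t,\Lambda_t)$. In that neighborhood,

$$q_k^+(u)=0,\qquad G_k^+(u)=\big(\beta_0(k)-\beta_-(k)\big)\chi.$$

By (i), $\partial_t\chi\le0$ there, so $\Lambda$ is nonincreasing near $t$. The other assertion follows by symmetry.

At least one of the two cases applies at each positive time, so $\Lambda$ is locally monotone. In particular, $\partial_t\chi$ is a signed Radon measure on $(0,\infty)\times\mathbb R$. Its positive part is carried by $\{v=p^*\}$, and its negative part by $\{v=p_*\}$.

**Proof of (iv).**

*Lipschitz bounds.* Let $k$ be a nonconstant affine function. Define

$$m^+=\beta_0(k)-\beta_-(k),\qquad m^-=\beta_+(k)-\beta_0(k)\qquad\text{where }p_*<k<p^*,$$

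and $m^\pm=0$ elsewhere. Set

$$P^+=G_k^+(u)-m^+\chi,\qquad P^-=G_k^-(u)-m^-(1-\chi).$$

Where $p_*<k<p^*$, the function $P^+$ equals $(u-\beta_+(k))^+$ to the left of the interface and $(u-\beta_-(k))^+$ to its right. Elsewhere it equals $G_k^+(u)$. It follows that $0\le q_k^\pm(u)\le KP^\pm$ and that, almost everywhere,

$$P^+>0\iff v>k,\qquad P^->0\iff v<k. \tag{4.6}$$

We claim that $(P^\pm,q_k^\pm(u))$ are subsolution pairs. For $t>0$, part (i) gives

$$\mathcal R:=\partial_tP^+-\partial_{xx}q_k^+(u)\le m^+(\partial_t\chi)^-.$$

In particular, $\mathcal R$ is a signed Radon measure. By (iii), the right-hand side is carried by $\{v=p_*<k\}$, which lies in the open set $\{v<k\}$. On that open set $\mathcal R=0$, by (4.6). Hence $\mathcal R\le0$ everywhere. The inequality at $t=0$ is inherited from $G_k^+(u)$, because $\chi(t)\to\chi(0)$ in $L^1_{\rm loc}$. The claim for $P^-$ is symmetric.

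Take $k(x)=\alpha-Lx$, $G_1=P^+$ and $G_2=P^-$. Since $p_0+Lx$ is nondecreasing, (4.6) gives $Q(0)=0$. By Lemma 3.1 and continuity, there are no $t>0$ and $x<y$ with

$$v(t,x)+Lx>\alpha>v(t,y)+Ly.$$

As $\alpha$ is arbitrary, $\partial_xv\ge-L$. Taking $k(x)=\alpha+Lx$ and exchanging $G_1$ and $G_2$ gives $\partial_xv\le L$.

The equation now yields $\big|\int_I(u(t)-u(s))\,dx\big|\le2L|t-s|$ for every bounded interval $I$. Taking $I$ between $\Lambda_s$ and $\Lambda_t$ gives $|\Lambda'|\le2L/(b-a)$.

As $t\downarrow0$, the functions $v(t,\cdot)$ are precompact for locally uniform convergence, and $u(t,\cdot)$ converges weakly to $u_0$. Since $u=\beta_\pm(v)$ on the two sides, every limit of $v(t,\cdot)$ equals $p_0$. So $v$ is continuous up to $t=0$.

*Distance from the turning points.* Test the inequality for $G^+_{p^*-\delta_0}(u)$ with $\omega(\cdot-z)$ and use (2.2). This gives

$$\int G^+_{p^*-\delta_0}(u(t,x))\,\omega(x-z)\,dx\le e^{Kt}\int G^+_{p^*-\delta_0}(u_0(x))\,\omega(x-z)\,dx.$$

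The right-hand side tends to zero as $z\to\infty$. By the Lipschitz bound and symmetry, there is therefore an $R$ such that, for $t\le T$,

$$|\Lambda_t|<R,\qquad v\le p^*-\tfrac{\delta_0}2\ \text{ for }x\ge R,\qquad v\ge p_*+\tfrac{\delta_0}2\ \text{ for }x\le-R. \tag{4.7}$$

Let $d=\frac12(p^*-p_*)$. Choose $0<\delta_1<\min\{d,\ \delta_0/2,\ \delta_0d/L\}$, and put $\gamma=\delta_1/(2R+1)$. For $|x_0|<R$, define

$$k(x)=p^*-\gamma\big(\min\{x,R+1\}-x_0\big),\qquad l(x)=p_*-\gamma\big(\max\{x,-R-1\}-x_0\big).$$

Then $l\le p_*+\delta_1<p^*-\delta_1\le k$.

This time take $G_1=G_l^-(u)$ and $G_2=G_k^+(u)$, with the corresponding $q_1,q_2$. By (4.7), each pair vanishes near the corner of its level function. A partition of unity and (i) show that both are subsolution pairs on $[0,T]$. Also, $G_1G_2=0$ by (2.3).

To check that $Q(0)=0$, we may assume by symmetry that $x_0\ge0$. Suppose that $x<y$ and $G_1(0,x)G_2(0,y)>0$, with $y\ne0$. On $(0,\infty)$, Assumption 1.2 gives $u_0<a$ and $p_0\le k$, so $G_2(0,\cdot)=0$ there. Hence $y<0$ and $p_0(y)>p^*$. Then $x<0$, and $G_1(0,x)>0$ gives $p_0(x)<p_*+\delta_1$. The Lipschitz bound forces $|x|\ge y-x\ge d/L$. Assumption 1.2 then gives $p_0(x)>p_*+\delta_1$, a contradiction.

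If $\Lambda_t<x_0<R$, then $G_1(t,\cdot)>0$ on $(\Lambda_t,x_0)$. Lemma 3.1 gives $v\le k$ on $(x_0,\infty)$. Letting $x_0\downarrow\Lambda_t$ and using continuity proves the first bound in (4.1). The second is symmetric.

In particular, the strict inequalities in Definition 1.1(a) hold. Part (b) of the definition was proved above, and part (c) follows from (iii).

**Proof of (v).** Denote the solution just constructed by $(\bar u,\bar\Lambda)$, and let $(u,\Lambda)$ be any two-phase solution with the same initial value. We may take $M$ large enough to bound both. Set

$$U(t,y)=u(t,\Lambda_t+y),\qquad W=\phi(U),\qquad\ell_t=U(t,0-)-U(t,0+)\ge b-a.$$

Define $\bar U,\bar W,\bar\ell$ in the same way, and put

$$E=U-\bar U,\qquad D=W-\bar W,\qquad H=\Lambda-\bar\Lambda.$$

In these coordinates the two solutions are always in the same phase. So $E$ and $D$ have the same sign, and $|D|\le K|E|$.

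*Away from the interface.* We use classical interior regularity [LSU68, Chapters III–V]: a bounded weak solution of $\partial_tu=\partial_x(\phi'(u)\partial_xu)$ with locally square integrable gradient is smooth wherever $\phi'(u)$ is locally bounded below by a positive constant. This applies to both solutions off their interfaces. Hence

$$\partial_tE=\partial_{yy}D+\Lambda'\,\partial_yE+H'\,\partial_y\bar U\qquad\text{for }y\ne0.$$

Kato's inequality gives, in distributions on $\{t>0,\ y\ne0\}$,

$$\partial_t|E|\le\partial_{yy}|D|+\Lambda'\,\partial_y|E|+|H'|\,|\partial_y\bar U|. \tag{4.8}$$

By (4.1), the Lipschitz bound and the nondegeneracy of the critical points, $|\partial_y\bar U|\le C(|y|\wedge1)^{-1/2}$ for $y\ne0$ and $t\le T$. We can therefore fix $N$ so large that the weight $\omega_N(y)=\omega(Ny)$ satisfies

$$\int_{\mathbb R\setminus\{0\}}|\partial_y\bar U|\,\omega_N\,dy\le\frac{b-a}2,\qquad t\le T. \tag{4.9}$$

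*At the interface.* For $\eta>0$, let

$$\psi_\eta(y)=(1-|y|/\eta)^+,\qquad j_\eta[f]=\frac{f(\eta)+f(-\eta)-2f(0)}\eta.$$

The equation $\partial_tU=\partial_{yy}W+\partial_y(\Lambda'U)$ holds in distributions across $y=0$. Test it with $\psi_\eta$ times a smooth function of time, and let $\eta\downarrow0$. We have $\int U\psi_\eta\to0$ and $\int U\psi_\eta'\to\ell_t$. Moreover, $j_\eta[W]$ is bounded, because $W$ is Lipschitz in $y$. Therefore $j_\eta[W]\to\ell\Lambda'$ weakly-$*$ in $L^\infty(0,T)$, and so

$$j_\eta[D]\ \overset{*}{\rightharpoonup}\ \ell\Lambda'-\bar\ell\bar\Lambda'. \tag{4.10}$$

Let $\sigma_t=\operatorname{sgn}D(t,0)$ when $D(t,0)\ne0$, and $\sigma_t=\operatorname{sgn}H'_t$ otherwise. If $D(t,0)>0$, then $W(t,0)>p_*$ and $\bar W(t,0)<p^*$. Definition 1.1(c) then gives $\Lambda_t'\ge0\ge\bar\Lambda_t'$. The opposite inequalities hold if $D(t,0)<0$. Thus, for almost every $t$,

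$$\sigma H'=|H'|,\qquad j_\eta\big[|D|\big]\ge\sigma\,j_\eta[D],\qquad|E(t,0-)|-|E(t,0+)|=\sigma(\ell-\bar\ell). \tag{4.11}$$

*The $L^1$ estimate.* For $\eta\le1/N$, the function $w_\eta=\omega_N-\psi_\eta$ is nonnegative and vanishes at zero. We may use it in (4.8): test with $(w_\eta-\alpha)^+$, which has compact support away from zero, and let $\alpha\downarrow0$, using the continuity of $D$. With (4.9), we obtain

$$\frac d{dt}\int|E|\,w_\eta\le C\int|E|\,\omega_N-j_\eta\big[|D|\big]+\Lambda'\int|E|\,\psi_\eta'+\frac{b-a}2|H'|.$$

Integrate in time and let $\eta\downarrow0$. By (4.10) and (4.11), the two middle terms contribute at most the time integral of

$$-\sigma(\ell\Lambda'-\bar\ell\bar\Lambda')+\sigma\Lambda'(\ell-\bar\ell)=-\bar\ell\,|H'|\le-(b-a)|H'|.$$

Since $E(0,\cdot)=0$, we conclude that

$$\int|E(t,y)|\,\omega_N\,dy+\frac{b-a}2\int_0^t|H'_s|\,ds\le C\int_0^t\!\!\int|E|\,\omega_N\,dy\,ds.$$

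Gronwall's lemma gives $E=0$ and $H'=0$. As $H_0=0$ and $T$ is arbitrary, the two solutions coincide. ∎

## 5. Hysteretic Interfaces: Conclusions and Extensions

For the population of Section 2.1, the theorem says that a single colony does not fragment on the macroscopic scale, and that intermediate densities occupy a vanishing part of space. The edge of the colony advances only when the emigration rate $\phi(u)$ there equals $p^*$, and retreats only when it equals $p_*$. Nearest-neighbor jumps and exponentially distributed jumps produce the same evolution. More generally, the proof uses the approximation only through (2.1) and Lemmas 2.1 and 2.2.

The smoothness of the turning points is essential to our argument. In Theorem 3.2, a pair of points in the wrong order contributes a quantity of order at least $\delta$, while (3.4) creates such contributions at rate at most $C\delta^{3/2}$. For trilinear $\phi$, both orders become $\delta^2$. Our theorem therefore does not cover the piecewise linear models of [HH13], [HH18] and [HJ24].

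Three questions remain outside this paper. For discontinuous $\phi(u_0)$, we obtain strong compactness and a sharp interface, but not uniqueness. For several interfaces, one would need an ordering functional with more than two points, and a uniqueness argument that passes through collisions. In higher dimensions there is no order to exploit, and the question of [EP04] requires a different way to keep the phases apart.
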